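\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,paralist,hyperref}
\usepackage[margin=22mm]{geometry}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{maincor}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\softO}{\tilde{\mathcal{O}}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\EL}{\mathsf{EL}}
\newcommand{\WP}{\mathsf{WP}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\BWP}{\mathsf{BWP}}
\newcommand{\mat}{\mathsf{mat}}
\newcommand{\hmat}{\widehat{\mathsf{mat}}}
\newcommand{\Id}{\mathbf{Id}}
\newcommand{\poly}{\mathsf{poly}}
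\newcommand{\eps}{\varepsilon}
\let\le\leqslant
\let\ge\geqslant

\title{The worst-case complexity of the Word Problem\\ for groups of matrices over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The Word Problem of a finitely generated group is the task of recognizing the words on its generators that represent the identity. For groups of matrices it is decidable, and the question is how fast. In this paper we determine the exponent of its worst-case complexity over every finitely generated field. The exponent is $2-1/v$, where $v$ is the dimension of the field. The upper bound is unconditional for Boolean circuits. The matching lower bound rests on a standard hypothesis of fine-grained complexity.

Lipton and Zalcstein \cite{LZ77}, and Simon \cite{Sim79} in positive characteristic, placed the Word Problem of every finitely generated linear group in logarithmic space. This gives a polynomial time bound, whose degree depends on the group. Much more is known over small fields. Olshanskii and Shpilrain \cite{OS25} noted that words of length $n$ can be processed in time $\bigO(n\log^2n)$ over $\Z$. Bassino, Jugé, Nicaud and Weil \cite{BJNW25} proved the same bound over $\Q$ and over number fields, and showed that the average-case complexity there is linear. These results leave open what happens as soon as one transcendental number is present, for instance in $\SL_3(\Z[x])$.

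Let us fix the setting. Let $A$ be a finite set, $\tilde A$ the set of its elements and their formal inverses, and $\mat\colon\tilde A^*\to\GL_d(K)$ a morphism compatible with inversion. Problem $\WP_A$ is to decide, given $w\in\tilde A^*$, whether $\mat(w)=\Id$. We may assume that the field $K$ is finitely generated. Its \emph{dimension} (or Kronecker dimension) $v$ is its transcendence degree in positive characteristic, and its transcendence degree plus one in characteristic~$0$. Number fields have dimension $1$, while $\Q(x)$ and $\F_p(x,y)$ have dimension $2$.

The matrix $\mat(w)$ can occupy about $n^v$ bits, and computing it solves $\WP_A$ in time $\softO(n^v)$. If errors are tolerated, a random specialization to a finite field does the job in time $\softO(n)$, see \cite{LL22}. The problem is to locate, between these two bounds, the cost of an answer that is always correct.

We use algorithms with \emph{advice}, which are equivalent to Boolean circuits up to logarithmic factors. We also use the Nondeterministic Strong Exponential Time Hypothesis (NSETH), its non-uniform version, and a circuit hardness hypothesis (H). All three are stated in Section~\ref{sec:hyp}. Our main result is the following (see Theorems~\ref{thm:upper}, \ref{thm:uniform} and~\ref{thm:lower}).

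\begin{mainthm}
Let $v\ge2$ and $\eps>0$.
\begin{enumerate}[(i)]
\item In every finitely generated group of matrices over a field of dimension $v$, the Word Problem is solved in worst-case time $\bigO(n^{2-1/v+\eps})$ by a deterministic algorithm with $\bigO(n\log^2n)$ bits of advice. Under \textup{(H)}, no advice is needed.
\item Under NSETH, no algorithm, even a nondeterministic one, solves the Word Problem of $\SL_3(\Z[x_2,\dots,x_v])$ in time $\bigO(n^{2-1/v-\eps})$. Under non-uniform NSETH, this also holds for algorithms with advice, and for $\SL_3(\F_p[x_1,\dots,x_v])$.
\end{enumerate}
\end{mainthm}

The advice in (i) is easy to produce. With probability at least $1-2^{-n}$, a random string is correct for all words of length at most $n$ simultaneously.

Call \emph{exponent} of a group the infimum of the numbers $c$ such that its Word Problem has a deterministic $\bigO(n^c)$ algorithm. Define the \emph{non-uniform exponent} in the same way, allowing advice. Neither depends on the generators, and neither increases when we pass to a finitely generated subgroup. Let $\EL_d(R)$ be the group generated by the elementary matrices over a ring $R$.

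\begin{maincor}
Assume non-uniform NSETH. If $R$ is a finitely generated integral domain of Krull dimension $v\ge2$ and $d\ge3$, then the non-uniform exponent of $\EL_d(R)$ is exactly $2-1/v$. The supremum of the non-uniform exponents of finitely generated linear groups is $2$, even if only solvable groups are considered.

In characteristic $0$, the same statements hold for the ordinary exponent under NSETH and \textup{(H)}. In particular, the exponent of $\SL_3(\Z[x])$ is then $3/2$.
\end{maincor}

Indeed, $R$ contains one of the polynomial rings of the Main Theorem, and its field of fractions has dimension $v$. Solvable groups are treated in Proposition~\ref{prop:triangular}.

Thus, under these hypotheses, the quasi-linear worst-case bound of \cite{OS25,BJNW25} is a feature of dimension~$1$ and fails over every field of larger dimension. We know of no earlier superlinear lower bound, conditional or not, for the time complexity of the Word Problem of a linear group on multitape machines. Individual groups can of course be easier than their field suggests: braid groups are linear, and Bell and Schleimer \cite{BS25} solve their Word Problem in time $\bigO(n\log^3n)$. As for upper bounds, general methods stop at the exponent $2$. Adleman's argument \cite{Adl78} turns the randomized algorithm into circuits of size $\softO(n^2)$, and the conditional derandomization of Chen and Tell \cite{CT21} gives time $n^{2+\eps}$.

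Our algorithm (Section~\ref{sec:algo}) cuts the input into blocks and works in finite quotients, as does that of \cite{BJNW25}. It multiplies out blocks of length $n^{1/v}$ exactly, and then maps each of them to about $n$ finite rings at once, by the method of Kedlaya and Umans \cite{KU11}.

The lower bound (Section~\ref{sec:lower}) adapts Williams's Merlin--Arthur protocol for counting satisfying assignments \cite{Wil16}. That protocol produces an identity between univariate arithmetic \emph{circuits}, in which large intermediate values are used many times. A word in a group cannot reuse a value. We therefore spread the identity over $v$ variables, which makes each repeated value short enough to be written out every time. The translation into words relies on the construction of Ben-Or and Cleve \cite{BC92}, which has been used before to relate identity testing to the \emph{compressed} Word Problem, see \cite{KL18}.

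We prove neither an unconditional lower bound nor an unconditional advice-free improvement of $\softO(n^v)$. Section~\ref{sec:barrier} explains the second limitation: any such improvement of the exponent would refute NSETH or prove a superpolynomial lower bound on formulas for the permanent.

\subsubsection*{Notational Convention}
Logarithms are in base $2$. The notation $\softO$ hides powers of $\log n$, and $\poly(m)$ stands for a quantity bounded by a polynomial in $m$. Implied constants may depend on the group, on $v$ and on $\eps$. For $i\ne j$, the elementary matrix $e_{ij}(\xi)$ differs from $\Id$ only by the entry $\xi$ in position $(i,j)$.

\section{Preliminaries}

\subsection{Complexity model}

Time is counted in steps of a multitape Turing machine. A nondeterministic algorithm solves $\WP_A$ if it accepts exactly the words $w$ such that $\mat(w)=\Id$. Lower bounds for such algorithms apply to deterministic algorithms, and to randomized algorithms that never err. They also apply to random access machines, such as the model of \cite{BJNW25}, since nondeterministic Turing machines simulate these with polylogarithmic overhead \cite{GS89}.

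An algorithm \emph{with advice} receives an integer $n$, an input of size at most $n$, and a string which depends only on $n$ and is no longer than the running time. If it runs in time $T\ge n$, it can be converted into circuits of size $\bigO(T\log T)$ \cite{PF79}. Conversely, a circuit can be supplied as advice and evaluated with polylogarithmic overhead. When many entries of a table are to be looked up at once, we do so by sorting.

\subsection{Hypotheses}\label{sec:hyp}

The first two hypotheses are due to Carmosino \emph{et al.} \cite{CGI16}.
\begin{description}
\item[NSETH.] For every $\delta>0$ there is an integer $k$ such that no nondeterministic algorithm accepts exactly the unsatisfiable $k$-CNF formulas with $m$ variables in time $\bigO(2^{(1-\delta)m})$.
\item[Non-uniform NSETH.] The same statement holds for algorithms with advice.
\end{description}
The third is of the kind used in \cite{CT21}. It serves only to remove the advice.
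\begin{description}
\item[(H)] For every $\alpha>0$ there are functions $g_\ell\colon\{0,1\}^\ell\to\{0,1\}$ such that the truth table of $g_\ell$ can be computed from $\ell$ in time $\bigO(2^{3\ell/2})$ and, for all large $\ell$, no circuit of size $2^{(1-\alpha)\ell}$ computes $g_\ell$.
\end{description}

\subsection{From fields to polynomial rings}

We treat all characteristics together, with the following notation:
\[
D=\Z,\ \ \theta=2\quad\text{in characteristic }0;\qquad D=\F_p[x_1],\ \ \theta=x_1\quad\text{in characteristic }p.
\]
The \emph{length} of an element of $D$ is its number of digits in base $\theta$, the sign being ignored. For $v\ge1$, let $R_v=D[x_2,\dots,x_v]$. The \emph{height} of $f\in R_v$ is the maximum of its degrees in $x_2,\dots,x_v$ and of the lengths of its coefficients. We recall some standard facts, see \cite{GG13}.

\begin{proposition}\label{prop:facts}
\begin{enumerate}[(i)]
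\item A product of $b$ matrices, taken from a fixed finite set of matrices over $R_v$, has entries of height $\bigO(b)$.
\item Two elements of $R_v$ of height at most $b$ can be multiplied in time $b^v\,\poly(\log b)$, by Kronecker substitution and fast integer multiplication.
\item A non-zero polynomial of total degree $e$ over an integral domain vanishes at a random point of $S^k$, where $S$ is a finite subset of the domain, with probability at most $e/|S|$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:scalar}
Suppose that $K$ has dimension $v\ge1$. There is a morphism $\hmat$ from $\tilde A^*$ to a monoid of square matrices over $R_v$ such that $\mat(w)=\Id$ if and only if $\hmat(w)$ is a scalar matrix.
\end{lemma}

\begin{proof}
The field $K$ is a finite extension of a copy $K_0$ of the field of fractions of $R_v$. Viewing $K^d$ as a vector space over $K_0$, we obtain a morphism $\mat'$ into matrices over $K_0$, with the same trivial words as $\mat$. Let $\Delta\in R_v$ be a common denominator of the matrices $\mat'(a)$, $a\in\tilde A$. Take for $\hmat(w)$ the block diagonal matrix $\Delta^{|w|}\,\mathrm{diag}(\mat'(w),1)$.
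\end{proof}

\section{Algorithms solving the Word Problem}\label{sec:algo}

In this section $K$ has dimension $v\ge1$, the morphism $\hmat$ is that of Lemma~\ref{lem:scalar}, and $n$ is a large integer bounding the length of the input.

\subsection{The standard algorithm}

Algorithm $\DC_A$ computes $\hmat(w)$ by cutting $w$ into two halves, treating them recursively and multiplying the results \cite{OS25,BJNW25}.

\begin{proposition}\label{prop:DC}
On a word of length $b\le n$, Algorithm $\DC_A$ runs in time $\softO(b^v)$.
\end{proposition}

\begin{proof}
There are $\bigO(\log n)$ levels of recursion. At the level where factors have length about $2^j\le b$, we compute $\bigO(b/2^j)$ products. By Proposition~\ref{prop:facts}, each costs $\softO(2^{jv})$.
\end{proof}

\subsection{A subquadratic algorithm}

\paragraph{Tests}
For an integer $j\ge1$, define $[j]\in D$ as follows. In characteristic $0$, $[j]=j$. In characteristic $p$, $[j]$ is the polynomial whose coefficients are the digits of $j$ in base $p$. Let $\beta=\lceil2\log n\rceil$.

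A \emph{test} is a tuple $(j_1,\dots,j_v)$ of integers in $[1,2^\beta]$, that is, a string of $v\beta$ bits. We identify it with the ring morphism $h\colon R_v\to D/([j_1])$ which reduces coefficients and maps $x_l$ to $[j_l]$ for $l\ge2$. The test \emph{detects} $w$ if $h(\hmat(w))$ is not scalar. No test detects a word $w$ such that $\mat(w)=\Id$.

\begin{lemma}\label{lem:detect}
There is a constant $c_0>0$ such that each word $w$ with $|w|\le n$ and $\mat(w)\ne\Id$ is detected by a fraction at least $c_0/\log n$ of all tests.
\end{lemma}

\begin{proof}
Some off-diagonal entry of $\hmat(w)$, or some difference of two diagonal entries, is a non-zero element $f$ of height $\bigO(n)$. By Proposition~\ref{prop:facts}~(iii), the element $f([j_2],\dots,[j_v])$ of $D$ is non-zero with probability at least $1/2$. It has length $\bigO(n\log n)$, and hence $\bigO(n\log n)$ prime divisors. Among the $2^\beta\ge n^2$ possible values of $[j_1]$, a fraction $\Omega(1/\beta)$ are prime. So $[j_1]$ fails to divide this element with probability $\Omega(1/\beta)$.
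\end{proof}

\paragraph{Applying many tests to one polynomial}
The next lemma is the multipoint evaluation method of \cite{KU11}. We give the proof because our modulus changes from one point to the next.

\begin{lemma}\label{lem:KU}
Given $f\in R_v$ of height at most $B$, where $B^v=\bigO(n)$, and a list of $N\ge n$ tests $h$, all the values $h(f)$ can be computed in time $\bigO(Nn^\eps)$.
\end{lemma}

\begin{proof}
Expanding the coefficients in base $\theta$, write $f=f^*(\theta,x_2,\dots,x_v)$. Here $f^*(X_1,\dots,X_v)$ has degree at most $B$ in each variable, and coefficients in $\{0,\pm1\}$ or in $\F_p$. Fix an integer $r>2/\eps$ and let $e=\lceil(B+1)^{1/r}\rceil$, so that $e^{vr}=\bigO(n)$. Writing the exponents in base $e$, we get a polynomial $F$ in $vr$ variables, of degree less than $e$ in each and with the same coefficients as $f^*$, such that
\[
f^*=F\bigl((X_l^{e^j})_{1\le l\le v,\ 0\le j<r}\bigr).
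\]
For a test $h$, let $a_h\in D^{vr}$ be the tuple of reduced representatives of the $h(\theta^{e^j})$ and the $h(x_l^{e^j})$. Its entries have length $\bigO(\log n)$, and $h(f)$ is the residue of $F(a_h)$. It therefore suffices to compute the elements $F(a_h)\in D$. Their lengths are bounded by some $L=\Theta(e\log n)$.

Suppose that $D=\Z$. The product of the primes $q\le q_0$ exceeds $2^{L+1}$ for some $q_0=\Theta(L)$. For each such $q$, tabulate $F$ on the whole of $\F_q^{vr}$, by substituting values for one variable at a time. This takes $\bigO(e\,q_0^{vr})=\softO(en)$ operations. Then look up all the residues $F(a_h)\bmod q$, and recover each $F(a_h)$ by Chinese remaindering in time $\softO(L^2)$.

Suppose that $D=\F_p[x_1]$. Take an extension $\F_q$ of $\F_p$ with $L<q\le pL$, and tabulate $F$ on $\F_q^{vr}$ in the same way. For each $h$, look up the value of $F(a_h)$ at each of the $q$ points $x_1\in\F_q$, and interpolate.

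In both cases the total time is $\softO(Ne^2)$, and $e^2=\bigO(n^{2/r})$.
\end{proof}

We can now state our \emph{Block Word Problem} algorithm.

\medskip
\begin{algorithm}[H]
\caption{Algorithm $\BWP$}
\DontPrintSemicolon
\SetKwInOut{Input}{Input}
\SetKwInOut{Output}{Output}
\Input{a word $w$ of length at most $n$, and a list of $N\ge n$ tests}
\Output{\textsf{No} if some test of the list detects $w$, \textsf{Yes} otherwise}
cut $w$ into $\bigO(n^{1-1/v})$ blocks of length at most $\lceil n^{1/v}\rceil$\;
$M_h\gets\Id$ for every test $h$ of the list\;
\For{each block $u$, from left to right}{
 compute $\hmat(u)$ with Algorithm $\DC_A$\;
 compute $h(\hmat(u))$ for all $h$, using Lemma~\ref{lem:KU} on each entry\;
 $M_h\gets M_h\cdot h(\hmat(u))$ for all $h$\;
}
\Return \textsf{Yes} if all the $M_h$ are scalar, and \textsf{No} otherwise
\end{algorithm}
\medskip

\begin{theorem}\label{thm:upper}
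Algorithm $\BWP$ runs in time $\bigO(Nn^{1-1/v+\eps})$. For some $N=\bigO(n\log n)$, a random list of $N$ tests has probability at least $1-2^{-n}$ of making it correct on all words of length at most $n$. Hence $\WP_A$ is solved in time $\bigO(n^{2-1/v+\eps})$ with $\bigO(n\log^2n)$ bits of advice, for every $\eps>0$.
\end{theorem}

\begin{proof}
For each block, the three steps of the loop cost $\softO(n)$, $\bigO(Nn^\eps)$ and $\softO(N)$ respectively, by Proposition~\ref{prop:DC} and Lemma~\ref{lem:KU}. This gives the running time. By Lemma~\ref{lem:detect}, the probability that some non-trivial word of length at most $n$ escapes all $N$ tests is at most $(|\tilde A|+1)^n(1-c_0/\log n)^N$. This is less than $2^{-n}$ if $N$ is a large enough multiple of $n\log n$.
\end{proof}

\subsection{Removing the advice}

A test is only $\bigO(\log n)$ bits long. Because of this, the Nisan--Wigderson generator can produce a good list of nearly optimal size. Similar choices of parameters appear in \cite{CT21}.

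\begin{theorem}\label{thm:uniform}
If \textup{(H)} holds and $v\ge2$, then for every $\eps>0$, Problem $\WP_A$ is solved in time $\bigO(n^{2-1/v+\eps})$ by a deterministic algorithm without advice.
\end{theorem}

\begin{proof}
Let $0<\eta<1/10$, and let $r>1/\eta$ be an integer, large with respect to $\eta$. Take the functions $g_\ell$ given by (H) for $\alpha=\eta/5$, and choose $\ell$ such that $W=2^\ell$ is $\Theta(n^{1+\eta})$.

We first encode $g_\ell$. Let $F$ be a field of characteristic $2$ with $\Theta(W^{1/r}\log^\kappa n)$ elements, where $\kappa$ is a large constant, and let $I\subset F$ have $\lceil W^{1/r}\rceil$ elements. Let $P$ be the polynomial in $r$ variables, of degree less than $|I|$ in each, whose values on $I^r$ list the truth table of $g_\ell$, padded with zeros. For $z\in F^r$ and $y\in F$, let $g^*(z,y)$ be the scalar product over $\F_2$ of $P(z)$ and $y$. This is a Boolean function of $\lambda$ bits, where $2^\lambda=W^{1+1/r+o(1)}$. Its table is obtained from that of $g_\ell$ in time $W^{1+\bigO(1/r)}$.

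The list decoding theorem of Sudan, Trevisan and Vadhan \cite[Section~4]{STV01} gives the following. If a circuit of size $s$ agrees with $g^*$ on a fraction $1/2+\Omega(\log^{-2}n)$ of the inputs, then $g_\ell$ has a circuit of size $sW^{\bigO(1/r)}$. The constants in the exponents $\bigO(1/r)$ are absolute.

Let $t=\lfloor\eta\lambda\rfloor$. Choose subsets $S_1,\dots,S_{v\beta}$ of $\{1,\dots,\lambda+t\}$, of size $\lambda$, any two of which share at most $\lambda-t/2$ elements. A greedy search finds them in time $\softO(2^{\lambda+t})$. Indeed, their complements must pairwise share at most $t/2$ elements, and a random $t$-subset violates this with a given one with probability at most $(2\sqrt\eta)^t$. Our list consists of the tests
\[
\bigl(g^*(\sigma|_{S_1}),\dots,g^*(\sigma|_{S_{v\beta}})\bigr),\qquad\sigma\in\{0,1\}^{\lambda+t}.
\]
It has $n^{1+\bigO(\eta)}$ elements and is computed in time $n^{3/2+\bigO(\eta)}$. Since $3/2\le2-1/v$, computing it and running $\BWP$ takes time $\bigO(n^{2-1/v+\eps})$ when $\eta$ is small.

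Suppose that a non-trivial word $w$ of length at most $n$ escapes this list. There is a circuit of size $\softO(n)$ which reads a test and decides whether it detects $w$, by multiplying the images of the letters one at a time. This circuit accepts a fraction $\Omega(1/\log n)$ of all tests, and no test of the list. By the argument of Nisan and Wigderson \cite[Lemma~2.4]{NW94}, some circuit of size
\[
\softO(n)+\bigO(\beta\,2^{\lambda-t/2})\le W^{1-\eta/3}
\]
then agrees with $g^*$ on a fraction $1/2+\Omega(\log^{-2}n)$ of the inputs. So $g_\ell$ has a circuit of size $W^{1-\eta/4}$, contradicting (H) for large $n$. For the finitely many other values of $n$, we use $\DC_A$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Let $v\ge2$. We work in $\EL_3(R_v)$, generated by the matrices $e_{ij}(1)$ and $e_{ij}(x_l)$. By a theorem of Suslin \cite{Sus77}, this group is $\SL_3(R_v)$. We say that a word \emph{represents} $\xi\in R_v$ if it evaluates to $e_{13}(\xi)$. Such a word is trivial if and only if $\xi=0$. The words constructed below can be written down in time proportional to the stated length bounds, up to logarithmic factors.

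\subsection{Short words for polynomials}

A \emph{formula} is an expression tree with binary operations $+$, $-$ and $\times$. The first lemma is due to Ben-Or and Cleve \cite{BC92}.

\begin{lemma}\label{lem:BC}
If the leaves of a formula of depth $h$ are represented by words of length at most $s$, where $s\ge1$, then its value is represented by a word of length $\bigO(4^hs)$. In particular, each element of $D$ of length at most $s$ is represented by a word of length $\poly(s)$.
\end{lemma}

\begin{proof}
Conjugation by a suitable signed permutation matrix in $\EL_3$ turns $e_{13}(\xi)$ into $e_{ij}(\xi)$, at the cost of $\bigO(1)$ letters. The first statement follows by induction from the identities
\[
e_{13}(\xi\pm\zeta)=e_{13}(\xi)\,e_{13}(\zeta)^{\pm1},\qquad
e_{13}(\xi\zeta)=e_{12}(\xi)\,e_{23}(\zeta)\,e_{12}(\xi)^{-1}e_{23}(\zeta)^{-1}.
\]
For the second, the expansion of an element in base $\theta$ is a formula of depth $\bigO(\log s)$.
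\end{proof}

We will also meet polynomials of exponentially large degree, for which this polynomial loss is too costly. We handle them by conjugation, in the spirit of \cite{LMR93}. This calls for a particular basis.

Let $T_0=1$ and, for $i\ge1$, let $T_i\in\Z[y]$ be the monic polynomial of degree $i$ such that $T_i(u+u^{-1})=u^i+u^{-i}$. The products $T_{i_1}(y_1)\cdots T_{i_k}(y_k)$ form a basis of the polynomials in $y_1,\dots,y_k$ over any commutative ring. We call the coordinates of $f$ in this basis its \emph{Chebyshev coefficients}. They are also the coefficients of the Laurent polynomial $f(u_1+u_1^{-1},\dots,u_k+u_k^{-1})$.

\begin{lemma}\label{lem:horner}
Let $k\le v$. Let $f\in D[y_1,\dots,y_k]$ have degree at most $B\ge1$ in each variable, and Chebyshev coefficients of length at most $s$. If $\xi_1,\dots,\xi_k$ are represented by words of length at most $s$, then $f(\xi_1,\dots,\xi_k)$ is represented by a word of length $B^k\,\poly(s)$.
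\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being Lemma~\ref{lem:BC}. Write $f=\sum_{i=0}^Bf_i(y_2,\dots,y_k)\,T_i(y_1)$ and let $\zeta_i=f_i(\xi_2,\dots,\xi_k)$. The matrix
\[
C=\begin{pmatrix}\xi_1&-1\\1&0\end{pmatrix}=\begin{pmatrix}1&\xi_1\\0&1\end{pmatrix}\begin{pmatrix}0&-1\\1&0\end{pmatrix}
\]
satisfies $C+C^{-1}=\xi_1\Id$. Therefore $f(\xi_1,\dots,\xi_k)\,\Id=\sum_{i=-B}^B\zeta_{|i|}C^i$.

View $C$ as the upper left block of a $3\times3$ matrix, which is the value of a word of length $\bigO(s)$. The matrices $e_{13}(a)e_{23}(b)$ form a group isomorphic to $R_v^2$, on which conjugation by $C$ acts as multiplication of the column $(a,b)$ by $C$. Applying the last equality to the column $(1,0)$ gives
\[
e_{13}\bigl(f(\xi_1,\dots,\xi_k)\bigr)=\prod_{i=-B}^BC^i\,e_{13}(\zeta_{|i|})\,C^{-i}
=C^{-B}\Bigl(\prod_{i=-B}^Be_{13}(\zeta_{|i|})\,C\Bigr)C^{-B-1}.
\]
The right-hand side involves $2B+1$ words given by the induction hypothesis, and $\bigO(B)$ factors $C^{\pm1}$.
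\end{proof}

The ring $R_v$ has only $v-1$ variables over $D$. The next lemma lets $D$ itself play the part of one more.

\begin{lemma}\label{lem:kron}
\begin{enumerate}[(i)]
\item Suppose that each leaf of a formula of depth $h$ is a polynomial over $D$ in one of the variables $y_1,\dots,y_v$, of degree at most $M\ge2$, with Chebyshev coefficients of length at most $s$. Then its value has degree at most $2^hM$, and Chebyshev coefficients of length $\bigO(2^h(s+\log M))$.
\item If $E\in D[y_1,\dots,y_v]$ is non-zero and its Chebyshev coefficients have length at most $s$, then $E(\theta^{s+1},x_2,\dots,x_v)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Degrees, including the degree in $x_1$ in characteristic $p$, at most double at each level of the formula. In characteristic $0$, consider the sum of the absolute values of the coefficients of the associated Laurent polynomial. This norm is subadditive and submultiplicative, and it is at most $(2M+1)2^s$ at the leaves.

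(ii) In characteristic $p$, the change of basis has integer entries, so the ordinary coefficients of $E$ have degree less than $s$ in $x_1$. The substitution $y_1=x_1^{s+1}$ then keeps distinct monomials distinct.

In characteristic $0$, expand $E$ in the products $T_{i_2}(y_2)\cdots T_{i_v}(y_v)$, and let $E'(y_1)$ be a non-zero coefficient. It suffices to show that $E'(2^{s+1})\ne0$. Write $2^{s+1}=u+u^{-1}$ with $u>2^{s+1}-1\ge2^s+1$. Then $E'(2^{s+1})$ is the value at $u$ of a non-zero Laurent polynomial with integer coefficients of absolute value less than $2^s$. Its leading term dominates the sum of the others.
\end{proof}

\subsection{From unsatisfiable formulas to trivial words}

\begin{theorem}\label{thm:lower}
Suppose that a nondeterministic algorithm solves the Word Problem of $\EL_3(R_v)$ in time $\bigO(n^c)$, where $c\ge1$. Then, for each fixed $k$, a nondeterministic algorithm accepts exactly the unsatisfiable Boolean formulas with $m$ variables and size at most $m^k$ in time
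\[
2^{cm/(2-1/v)}\,\poly(m).
\]
It needs advice only if the first algorithm does, or if the characteristic is positive.
\end{theorem}

If $c<2-1/v$, this running time is $\bigO(2^{(1-\delta)m})$ for some $\delta>0$ independent of $k$. So Theorem~\ref{thm:lower} proves part (ii) of the Main Theorem. It shows in fact that the hypotheses are needed only for general Boolean formulas, rather than for $k$-CNF formulas.

\begin{proof}
Let $\Phi$ be the given Boolean formula. After rebalancing \cite{Bre74}, we may assume that it has depth $\bigO(\log m)$ and uses only $\neg$ and $\wedge$. Replacing $\neg a$ by $1-a$ and $a\wedge b$ by $ab$ yields an arithmetic formula $\hat\Phi$ which agrees with $\Phi$ on $\{0,1\}^m$.

Adding a bounded number of dummy variables, we assume that $m=(2v-1)\mu$, and we let $M=2^\mu$. An assignment is then a tuple $(a_1,\dots,a_v,z)$ of integers written in binary, with $0\le a_l<M$ and $0\le z<M^{v-1}$. Our goal is an algorithm which runs in time $M^v\poly(m)$, apart from one call to the Word Problem on a word of length $M^v\poly(m)$. This suffices, because $M^v=2^{m/(2-1/v)}$.

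\paragraph{Step 1: a weighted count}
We choose a prime $\pi\in D$ of length $\poly(m)$, such that the field $F=D/(\pi)$ has more than $2^m$ elements, and an element $\rho\in F$, so that $\Phi$ is unsatisfiable if and only if
\[
\sigma=\sum_{(a_1,\dots,a_v,z)\text{ satisfying }\Phi}\rho^{\,a_1+a_2M+\dots+a_vM^{v-1}+zM^v}
\]
vanishes in $F$.

In characteristic $0$, the algorithm guesses a prime $\pi$ between $2^m$ and $2^{m+1}$, checks its primality, and takes $\rho=1$. In characteristic $p$, each satisfiable formula makes $\sigma$ a non-zero polynomial in $\rho$ of degree less than $2^m$, and there are only $2^{\poly(m)}$ formulas. So a field with $2^{\poly(m)}$ elements contains an element $\rho$ which is a root of none of these polynomials. The pair $(\pi,\rho)$ depends only on $m$ and $k$, and is given as advice.

\paragraph{Step 2: a polynomial that encodes the count}
Fix distinct elements $\gamma_0,\dots,\gamma_{M-1}$ of $F$. For $1\le j\le\mu$, compute the polynomial over $F$ of degree less than $M$ whose value at $\gamma_a$ is the $j$-th bit of $a$. Lift its Chebyshev coefficients to reduced representatives in $D$, and let $\psi_j\in D[y]$ be the result. Elementary interpolation does this in time $M^2\poly(m)$. Put $\psi=(\psi_1,\dots,\psi_\mu)$, let $\rho_z\in D$ be the reduced representative of $\rho^{zM^v}$, and define
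\begin{equation}\label{eq:Q}
Q(y_1,\dots,y_v)=\sum_{0\le z<M^{v-1}}\rho_z\,\hat\Phi\bigl(\psi(y_1),\dots,\psi(y_v),z\bigr)\ \in D[y_1,\dots,y_v].
\end{equation}
By Lemma~\ref{lem:kron}~(i), there are computable bounds $B=M\poly(m)$ and $s=\poly(m)$ such that $Q$ has degree at most $B$ in each variable, and Chebyshev coefficients $c_{i_1,\dots,i_v}$ of length at most $s$. By construction, in $F$,
\begin{equation}\label{eq:sigma}
\sigma=\sum_{a_1,\dots,a_v}Q(\gamma_{a_1},\dots,\gamma_{a_v})\prod_{l=1}^v\rho^{\,a_lM^{l-1}}
=\sum_{i_1,\dots,i_v}c_{i_1,\dots,i_v}\prod_{l=1}^vS_{l,i_l},
\end{equation}
where $S_{l,i}=\sum_{a<M}\rho^{\,aM^{l-1}}T_i(\gamma_a)$. The three-term recurrence of the $T_i$ gives all the $S_{l,i}$, for $i\le B$, in time $BM\poly(m)$. Since $v\ge2$, we can thus compute $\sigma$ from the Chebyshev coefficients of $Q$ in time $M^v\poly(m)$.

\paragraph{Step 3: guessing the polynomial}
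The algorithm does not compute $Q$. It guesses the Chebyshev coefficients of a polynomial $Q'$ obeying the same bounds $B$ and $s$, which takes $M^v\poly(m)$ bits. It evaluates the right-hand side of \eqref{eq:sigma} on these coefficients, and rejects unless the result is $0$. It remains to certify that $Q'=Q$.

\paragraph{Step 4: checking the guess in the group}
Let $\xi_1=\theta^{s+2}$ and $\xi_l=x_l$ for $l\ge2$. The Chebyshev coefficients of $Q-Q'$ have length at most $s+1$. By Lemma~\ref{lem:kron}~(ii), we have $Q=Q'$ if and only if $Q(\xi)=Q'(\xi)$, where $\xi=(\xi_1,\dots,\xi_v)$.

Each $\xi_l$ and each $\rho_z$ is represented by a word of length $\poly(m)$, by Lemma~\ref{lem:BC}. Each $\psi_j(\xi_l)$ is represented by a word of length $M\poly(m)$, by Lemma~\ref{lem:horner} for one variable. As $\hat\Phi$ has depth $\bigO(\log m)$, Lemma~\ref{lem:BC} then represents the value at $\xi$ of each summand of \eqref{eq:Q} by a word of length $M\poly(m)$. The concatenation $w$ of these $M^{v-1}$ words represents $Q(\xi)$. Finally, Lemma~\ref{lem:horner} for $v$ variables gives a word $w'$ of length $B^v\poly(m)$ representing $Q'(\xi)$.

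The word $w^{-1}w'$ has length $M^v\poly(m)$, and it is trivial if and only if $Q=Q'$. We run the algorithm for the Word Problem on it, and accept if that algorithm accepts.

If $\Phi$ is unsatisfiable, the guess $Q'=Q$ leads to acceptance. Conversely, an accepting run has $Q'=Q$ and hence $\sigma=0$, so that $\Phi$ is unsatisfiable.
\end{proof}

\subsection{Special case: triangular matrices}

Polycyclic groups have exponent $1$ \cite{OS25}. Solvable linear groups, in contrast, come arbitrarily close to the general upper bound.

\begin{proposition}\label{prop:triangular}
Under NSETH, for every $0<\eps<1$, there is a finitely generated group of upper triangular matrices in characteristic $0$ whose Word Problem has no nondeterministic algorithm running in time $\bigO(n^{2-\eps})$. Under non-uniform NSETH, the same holds for algorithms with advice.
\end{proposition}

\begin{proof}
Define $\delta>0$ by $1-2\delta=(2-\eps)/(2-\eps/2)$, and let $k$ be given by the hypothesis for this $\delta$. Choose an integer $v\ge2(k+1)/\eps$ and let $d=\binom vk+1$. Let $G$ be the subgroup of $\GL_d(\Q(u_1,\dots,u_v))$ generated by the matrices $e_{i,i+1}(1)$, and by the diagonal matrices with one entry in $\{2,u_1,\dots,u_v\}$ and all others equal to $1$.

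Let $\Phi$ be a $k$-CNF formula. We follow the proof of Theorem~\ref{thm:lower} in characteristic $0$, but with $m=(2v-k-1)\mu$, so that $z$ takes $M^{v-k-1}$ values. Each clause involves bits of at most $k$ of the integers $a_1,\dots,a_v$. Assign it to a $k$-subset $I$ of $\{1,\dots,v\}$ containing their indices.

For each $z$ and $I$, interpolate modulo $\pi$ the function of $(a_l)_{l\in I}$ which is $1$ if all the clauses assigned to $I$ hold, and $0$ otherwise. Lifting the Chebyshev coefficients gives an integer polynomial $g_{z,I}$ in the variables $(y_l)_{l\in I}$, of degree less than $M$ in each. Interpolating one variable at a time, all these polynomials are obtained in time $M^{v-k-1}M^{k+1}\poly(m)$. We replace \eqref{eq:Q} by
\[
Q=\sum_z\prod_Ig_{z,I}.
\]
Identity \eqref{eq:sigma} and Step~3 are unchanged.

For Step~4, substitute $y_l=u_l+u_l^{-1}$, which is injective. Conjugating $e_{ij}(\xi)$ by a suitable diagonal generator multiplies $\xi$ by $2$ or by $u_l$. So the telescoping product in the proof of Lemma~\ref{lem:horner}, with diagonal generators in place of $C$, gives a word of length $M^k\poly(m)$ for $e_{i,i+1}(g_{z,I})$, and a word of length $M^v\poly(m)$ for $e_{1d}(Q')$. The matrix $e_{1d}(\prod_Ig_{z,I})$ is an iterated commutator of $d-1$ matrices of the first kind, and $d$ is a constant. Hence the equality $Q=Q'$ is expressed by a word of length $M^v\poly(m)$.

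An $\bigO(n^{2-\eps})$ algorithm for $G$ would thus certify unsatisfiability in time
\[
2^{(2-\eps)vm/(2v-k-1)}\poly(m)\le2^{(1-2\delta)m}\poly(m),
\]
contrary to the choice of $k$.
\end{proof}

\subsection{Why a hypothesis is needed to remove the advice}\label{sec:barrier}

Without advice and without (H), our best bound is the $\softO(n^v)$ of Proposition~\ref{prop:DC}. The last result, modeled on an argument of Kabanets and Impagliazzo \cite{KI04}, shows that lowering this exponent by any amount would have major consequences.

\begin{proposition}
Let $v\ge2$ and $0<\eps<1$. Suppose that an algorithm without advice solves the Word Problem of $\SL_3(\Z[x_2,\dots,x_v])$ in time $\bigO(n^{v-\eps})$. Then either NSETH fails, or the permanent has no arithmetic formulas of polynomial size with constants $0$ and $\pm1$.
\end{proposition}

\begin{proof}
Assume that the permanent has such formulas. Let $\Phi$, $\hat\Phi$ and $\pi$ be as in the proof of Theorem~\ref{thm:lower}. Let $\delta=\eps/(2v^2)$, and write $m=v\mu+\nu$ with $\nu=\delta m+\bigO(1)$. Define $M=2^\mu$ and $\psi$ as before. Let $Y$ stand for the first $v\mu$ variables, and put
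\[
P(Y)=\sum_{z\in\{0,1\}^\nu}\hat\Phi(Y,z).
\]
By Valiant's completeness theorem \cite{Val79}, for some $h=\poly(m)$, the polynomial $2^hP$ is the permanent of a matrix of order $\poly(m)$, whose entries are bounded integers or bounded integer multiples of variables. So $2^hP$ has a formula of size $\poly(m)$, and therefore one of depth $\bigO(\log m)$ \cite{Bre74}.

The algorithm guesses $h$ and a formula $P'$ of that depth. As in Step~4, one word of length $2^\nu M\poly(m)$ is trivial if and only if $P'$ and $2^hP$ become equal when $(\psi(y_1),\dots,\psi(y_v))$ is substituted for $Y$. If so, $P'$ and $2^hP$ agree modulo $\pi$ on $\{0,1\}^{v\mu}$. The algorithm then evaluates $P'$ modulo $\pi$ at these points, and accepts if all the values are $0$. As $\pi$ is an odd prime larger than $2^m$, it accepts exactly the unsatisfiable formulas.

Computing $\psi$ and evaluating $P'$ take time $2^{(1-\delta)m}\poly(m)$. The Word Problem takes time at most
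\[
2^{(\delta+1/v)(v-\eps)m}\poly(m)\le2^{(1-\eps/(2v))m}\poly(m).
\]
Neither exponent depends on the width of the clauses, so NSETH fails.
\end{proof}

\end{document}
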